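# Large-time convergence for contact Hamilton–Jacobi equations: convexity is needed only where the diffusion degenerates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Yan proved that solutions of $u_t+H(x,u,Du)=0$ on a closed manifold converge as $t\to\infty$, for smooth Tonelli Hamiltonians that are nondecreasing in $u$ and satisfy a critical value condition. We prove convergence for continuous Hamiltonians and an arbitrarily degenerate diffusion, assuming strict convexity only in the directions in which the diffusion degenerates. For $C^2$ Bellman equations with $H_{pp}>0$ we also prove $\|u_t(\cdot,t)\|_\infty\le Ct^{-1/2}$. No larger exponent is valid in all dimensions, even for first-order Tonelli Hamiltonians.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold and $\Theta$ a compact metric space. Given vector fields $\sigma_{\theta l}$ ($\theta\in\Theta$, $1\le l\le m$), put
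$$\mathcal L_\theta w=\sum_l\nabla^2w(\sigma_{\theta l},\sigma_{\theta l}),\qquad A_\theta(x;p)=\sum_l\big(p\cdot\sigma_{\theta l}(x)\big)^2 .$$
We study viscosity solutions of
$$u_t+F[u]=0,\qquad F[u]=\max_{\theta\in\Theta}\{H_\theta(x,u,Du)-\mathcal L_\theta u\}.\tag{E}$$
Throughout we make the following standing assumptions:

- $H_\theta(x,r,p)$ is jointly continuous in all variables and nondecreasing in $r$.
- $\sigma_{\theta l}(x)$ is jointly continuous, and Lipschitz in $x$ uniformly in $\theta$.

When $\Theta$ is a point, (E) reads $u_t+H(x,u,Du)=\operatorname{tr}(A(x)\nabla^2u)$.

### Known results

*First-order equations.* For $H$ independent of $u$, convergence is due to Fathi [F] in the Tonelli case. It was extended to continuous strictly convex Hamiltonians, and to certain others, in [BS1, DS, BIM]. Su and Yan [SY] (see also [SWY]) proved convergence for smooth Tonelli Hamiltonians that are nondecreasing and uniformly Lipschitz in $u$. They assume that the characteristic flow is complete and that some $H(\cdot,c,\cdot)$ has critical value $0$. Li [Li] treated coercive convex Hamiltonians on the torus, nondecreasing in $u$, under a condition of strict convexity type.

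*Second-order equations.* The following results are on the torus, with $H$ independent of $u$.

- Barles and Souganidis [BS2] treat uniformly parabolic equations, without convexity.
- Cagnetti, Gomes, Mitake and Tran [CGMT] allow any linear diffusion $0\le A\in C^2$. They require $H$ to be $C^2$ and uniformly convex in all directions.
- Ley and Nguyen [LN] allow Bellman operators with locally Lipschitz Hamiltonians. These are convex, and strictly convex on the set $\Sigma$ where all diffusions vanish, or they satisfy a condition of the type in [BS1]. Outside $\Sigma$ the diffusion must be elliptic or satisfy an exit-time condition.

*Rates.* In [CGMT] the time derivative at time $t$ is shown to be $O(t^{-1/4})$, for the equation regularized by a viscosity $t^{-4}$. For first-order equations, rates for $u-u_\infty$ are known under hyperbolicity or stability assumptions; see [CZ, NY] and their references.

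### New results

Call a solution *admissible* if it is bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Our first hypothesis, (A), consists of two conditions.

**(A1)** For each $R$ there is $N\ge1$ such that $p\mapsto H_\theta(x,r,p)+NA_\theta(x;p)$ is strictly convex on $\{|p|\le R\}$, for all $\theta$, $x$ and $|r|\le R$.

**(A2)** For each $x$, the kernel of $A_\theta(x;\cdot)$ does not depend on $\theta$.

Condition (A2) is vacuous for linear diffusions, and the rank may vary with $x$. If $\partial_p^2H_\theta$ exists and is jointly continuous, then by compactness (A1) holds as soon as **$\partial_p^2H_\theta$ is positive definite on $\ker A_\theta(x)$**.

**Theorem 1.** *Assume (A). Every admissible solution of (E) on $M\times\mathbb R$ is independent of $t$. Every admissible solution on $M\times[0,\infty)$ converges uniformly, as $t\to\infty$, to a solution of $F[u_\infty]=0$.*

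The second hypothesis puts no restriction on the degeneracy of the controlled diffusions.

**(B)** $H_\theta$ and $\sigma_{\theta l}$ are $C^2$, their derivatives up to order two are jointly continuous in all variables including $\theta$, and $\partial_p^2H_\theta>0$.

**Theorem 2.** *Assume (B), and let $u$ be an admissible solution on $M\times[0,\infty)$. There are $C,T_0$, depending only on the equation, $\sup|u|$ and the Lipschitz constant of $u$ in $x$, such that*
$$|u(x,t+h)-u(x,t)|\le C\,h\,t^{-1/2}\qquad(x\in M,\ t\ge T_0,\ h\ge0).\tag{1}$$
*Moreover, $u$ converges uniformly to a solution of $F[u_\infty]=0$.*

**Theorem 3.** *For every integer $k\ge2$ and every $\alpha>1/2$, there are a torus, a $C^k$ Tonelli Hamiltonian $H(x,p)$, and an admissible solution of $u_t+H(x,Du)=0$ with smooth initial data, for which (1) with $t^{-\alpha}$ in place of $t^{-1/2}$ fails for all $C,T_0$.*

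Admissibility can be obtained from either of two standard growth conditions.

**(G1)** All $\sigma_{\theta l}$ vanish, and $H_\theta\to\infty$ as $|p|\to\infty$, uniformly in $\theta$, $x$ and bounded $r$.

**(G2)** $H_\theta$ is locally Lipschitz in $(x,p)$, and there is $s>1$ such that, in a fixed finite atlas and for $|r|\le R$,
$$H_\theta\ge C_R^{-1}|p|^s-C_R,\qquad |D_xH_\theta|+(1+|p|)|D_pH_\theta|\le C_R(1+|p|^s).$$

**Corollary 4.** *Assume (A) or (B), and assume (G1) or (G2). Suppose $F=0$ has a continuous subsolution and a continuous supersolution. Then for every $\varphi\in C(M)$, equation (E) has a unique continuous solution with initial value $\varphi$. It converges uniformly to a solution of $F=0$, and it is admissible if $\varphi\in C^2(M)$.*

The assumption on the equation $F=0$ is clearly necessary. In the setting of [SY] it holds with $v\pm C$, where $H(x,c,Dv)=0$ and $C$ is large. So Corollary 4 contains the convergence theorem of [SY], and Theorem 2 makes that theorem quantitative.

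Theorem 1 also contains the scalar theorem of [CGMT], given their Lipschitz estimate. It contains [LN, Theorem 2.1] as well, for data depending continuously on a control in a compact set. To my knowledge it is new even for strictly convex Hamiltonians independent of $u$. It covers nonconvex, everywhere degenerate equations such as
$$u_t+u_{x_1}^2+u_{x_1}^4+(u_{x_2}^2-1)^2+b(x)\cdot Du+f(x,u)=u_{x_2x_2}\quad\text{on }\mathbb T^2,$$
with $b,f$ Lipschitz and $f$ nondecreasing in $u$.

**Limits of the results.** Strict convexity on the kernel cannot be weakened to convexity. Indeed, as in [BS1, LN], $\sin(x_1-t)$ solves $u_t+|u_{x_1}+1|-1+u_{x_2}^2=u_{x_2x_2}$. Under (B) there is no power rate for $u-u_\infty$ itself: take $H=|p|^2+f(r)$, with $f(r)=e^{-1/r}$ for $r>0$ and $f(r)=0$ otherwise, and positive constant initial data. We do not subsume the other nonconvex conditions of [BS1, BIM, LN], and we do not determine the best exponent in (1) in a fixed dimension.

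**Method.** As in [BS1, BIM], we compare a solution at two times with a stationary subsolution. The second-order term obstructs the usual contradiction at a maximum point. We show instead that the set of maximum points contains a Lipschitz curve defined for all past times (Section 3). Along it, the solution and the subsolution have the same spatial slope in a weak sense (Section 4). Their difference then grows linearly along the curve, which is impossible.

## 2. Preliminaries

Embed $M$ isometrically in some $\mathbb R^d$. Lipschitz constants refer to the Euclidean distance. Let $\Pi_x$ be the orthogonal projection onto $T_xM$, let $\mathrm{II}$ be the second fundamental form, and put
$$G_\theta(x,r,P)=H_\theta(x,r,\Pi_xP)-P\cdot\sum_l\mathrm{II}_x(\sigma_{\theta l},\sigma_{\theta l}),\qquad P\in\mathbb R^d.$$
For a test function $\phi$ defined on $\mathbb R^d$, the expression in braces in (E) equals $G_\theta(x,r,D\phi)-\sum_lD^2\phi(\sigma_{\theta l},\sigma_{\theta l})$, with Euclidean derivatives.

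We use the standard facts about viscosity solutions in [CIL]: stability, suprema of subsolutions, Perron's method, and the theorem of sums. We need the last in the following form.

**Lemma 5.** *Let $c_i>0$ and let $H^i_\theta(x,t,r,p)$ be jointly continuous. Let $w_1,\dots,w_k$ be upper semicontinuous subsolutions, and $w_0$ a lower semicontinuous supersolution, of the respective equations*
$$\partial_tw_i+c_i\max_\theta\{H^i_\theta(x,t,w_i,Dw_i)-\mathcal L_\theta w_i\}=0.$$
*Suppose $\sum_{i\ge1}w_i(x_i,t)-w_0(x_0,t)-\phi(x_0,\dots,x_k,t)$ has a local maximum, with $\phi$ smooth. Then at that point, for some $\theta$,*
$$\phi_t+\sum_{i\ge1}c_iH^i_\theta(x_i,t,w_i,D_{x_i}\phi)-c_0H^0_\theta(x_0,t,w_0,-D_{x_0}\phi)\le\sum_l\nabla^2\phi(\xi^l,\xi^l),$$
*where $\xi^l=(\sqrt{c_i}\,\sigma_{\theta l}(x_i))_{i=0}^k$. If the $w_i$ are continuous, this also holds for a maximum at the final time of a time interval.*

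*Proof.* Apply [CIL, Theorem 8.3] in normal coordinates at the points $x_i$. For each $\eta>0$ it gives limiting parabolic superjets $(b_i,D_{x_i}\phi,X_i)$ of $w_i$ and a limiting subjet $(b_0,-D_{x_0}\phi,X_0)$ of $w_0$, with
$$\sum_{i\ge1}b_i-b_0=\phi_t,\qquad \sum_{i\ge1}X_i(\xi_i,\xi_i)-X_0(\xi_0,\xi_0)\le\nabla^2\phi(\xi,\xi)+\eta|\xi|^2\quad\text{for all }\xi.$$
Choose $\theta$ attaining the maximum in the inequality for $w_0$, and use the same $\theta$ for the other functions. Subtract, and let $\eta\to0$ using compactness of $\Theta$.

For a maximum at the final time $\hat t$, first make it strict by a quartic perturbation. Then add $\eta/(\hat t-t)$ to $\phi$ and let $\eta\to0$. The extra term in $\phi_t$ is positive and can be dropped. ∎

For $\phi$ defined in the ambient space, the same inequality holds with $(G,D^2)$ in place of $(H,\nabla^2)$.

**Lemma 6.** *Let $w_1$ be a bounded upper semicontinuous subsolution and $w_0$ a bounded lower semicontinuous supersolution of (E) on $M\times[0,T)$. Suppose that one of them is Lipschitz in $x$ uniformly in $t$, or that $H_\theta$ is replaced by its truncation $H_\theta(x,r,\min\{1,j/|p|\}p)$. Then*
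$$w_1-w_0\le\sup_M(w_1-w_0)^+(\cdot,0).$$

*Proof.* Suppose not. For small $\eta$ and then small $\varepsilon$, the function
$$w_1(x_1,t)-w_0(x_0,t)-\frac{|x_1-x_0|^2}{2\varepsilon}-\frac{\eta}{T-t}$$
has a maximum with $t>0$ and $w_1(x_1,t)>r:=w_0(x_0,t)$. As usual, $|x_1-x_0|^2/\varepsilon\to0$ as $\varepsilon\to0$. With $P=(x_1-x_0)/\varepsilon$, Lemma 5 and monotonicity give
$$\eta/T^2\le H_\theta(x_0,r,\Pi_{x_0}P)-H_\theta(x_1,r,\Pi_{x_1}P)+C|x_1-x_0|^2/\varepsilon .$$
We have $|(\Pi_{x_1}-\Pi_{x_0})P|\to0$, and in both cases $H$ is uniformly continuous on the relevant set. So the right side tends to $0$, a contradiction. ∎

**Lemma 7.** *An admissible solution is uniformly continuous, so its time translates are precompact for locally uniform convergence. If $t_n\to\infty$ and $u(\cdot,t_n+\cdot)$ converges to a function $u_\infty$ independent of $t$, then $F[u_\infty]=0$ and $u(\cdot,t)\to u_\infty$ uniformly.*

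*Proof.* Let $L$ be the Lipschitz constant in $x$. For each $\eta>0$ there is $C_\eta$, independent of $(x_0,t_0)$, such that
$$u(x_0,t_0)\pm\big(\eta+L^2|x-x_0|^2/(4\eta)+C_\eta(t-t_0)\big)$$
are a supersolution and a subsolution for $t\ge t_0$. Lemma 6 gives $|u(x_0,t)-u(x_0,t_0)|\le\eta+C_\eta(t-t_0)$, which proves uniform continuity.

Stability gives $F[u_\infty]=0$. By Lemma 6, $\|u(\cdot,t)-u_\infty\|_\infty$ is nonincreasing, so it tends to $0$. ∎

## 3. The maximum set contains Lipschitz curves

Step 2 below is Bony's propagation argument [Bo]. The passage from a second-order to a first-order condition is in the spirit of stochastic invariance theory; see [DPF].

**Proposition 8.** *Assume (A2). Let $Z\le0$ be a continuous subsolution on $M\times\mathbb R$ of*
$$Z_t-\max_\theta\mathcal L_\theta Z\le C_0(|DZ|+|Z|),\tag{2}$$
*and let $K=\{Z=0\}$. For each $(x_0,t_0)\in K$ there is a Lipschitz curve $\gamma:(-\infty,t_0]\to M$ with $\gamma(t_0)=x_0$ and $(\gamma(t),t)\in K$ for all $t\le t_0$.*

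*Proof.* **Step 1: an inequality on $K$.** Let $\phi$ be smooth on $\mathbb R^d\times\mathbb R$, and suppose $\phi|_K$ has a local minimum at some point. We claim that at this point
$$\phi_t\le\max_\theta\sum_lD^2\phi(\sigma_{\theta l},\sigma_{\theta l})+C|D\phi|,\tag{3}$$
$$D\phi\cdot\sigma_{\theta l}=0\quad\text{for all }\theta,l.\tag{4}$$

We may assume that the minimum is strict and equal to $0$. Since $Z\le0$, each function $je^{C_0t}Z$ satisfies (2) without the term $|Z|$. As $j\to\infty$, the functions $je^{C_0t}Z-\phi$ have local maxima converging to the given point. This proves (3).

Next apply (3) to $\phi-j\phi^2$, which also has a local minimum on $K$, and let $j\to\infty$. We get $\min_\theta\sum_l(D\phi\cdot\sigma_{\theta l})^2=0$, and (A2) gives (4).

**Step 2: invariance.** Let $X$ be a linear combination of the fields $\sigma_{\theta l}$ with constant coefficients. Let $c(s)$ be an integral curve of $X$ with $(c(0),t)\in K$. Put $g(s)=\operatorname{dist}((c(s),t),K)^2$, and let $(x',t')\in K$ be a nearest point. By (4), applied to the squared distance from $(c(s),t)$, we have $(c(s)-x')\cdot X(x')=0$. Hence, wherever $g$ is differentiable,
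$$g'(s)=2(c(s)-x')\cdot\big(X(c(s))-X(x')\big)\le2\operatorname{Lip}(X)\,g(s).$$
By Gronwall's inequality, $(c(s),t)\in K$ for all $s\ge0$.

**Step 3: a first-order condition.** We show that there is $B>0$ such that, for every smooth $1$-Lipschitz $f:\mathbb R^d\to\mathbb R$, the function $f(x)+Bt$ has no local minimum on $K$.

Suppose it has one at $(\bar x,\bar t)$. Let $\mathcal V$ be the span of all $\sigma_{\theta l}(\bar x)$, and let $n=\dim\mathcal V$. Among the fields $\sigma_{\theta l}$, choose $X_1,\dots,X_n$ whose values at $\bar x$ span a parallelepiped of maximal $n$-volume. Write each $y\in\mathbb R^d$ as
$$y=y^\perp+\sum_ja_j(y)X_j(\bar x),\qquad y^\perp\perp\mathcal V.$$
By Cramer's rule and maximality, $|a_j(\sigma_{\theta l}(\bar x))|\le1$ for all $j,\theta,l$. (If $n=0$, put $a=0$.)

For $(x,t)\in K$ near $(\bar x,\bar t)$, flow from $x$ for unit time along the field $-\sum_ja_j(x-\bar x)X_j$, with the coefficients held fixed. By Step 2, the endpoint $x^*$ satisfies $(x^*,t)\in K$. The fields are uniformly bounded and uniformly Lipschitz, so
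$$|x^*-\bar x-(x-\bar x)^\perp|\le C_1q(x),\qquad q(x)=|a(x-\bar x)|^2+|x-\bar x|^2,$$
with $C_1$ independent of $\bar x$. It follows that
$$\psi(x,t):=f\big(\bar x+(x-\bar x)^\perp\big)+C_1q(x)+Bt\ \ge\ f(x^*)+Bt\ \ge\ \psi(\bar x,\bar t).$$
Thus (3) applies to $\psi$. For $\sigma=\sigma_{\theta l}(\bar x)$ we have $\sigma^\perp=0$, so
$$D^2\psi(\sigma,\sigma)=2C_1\big(|a(\sigma)|^2+|\sigma|^2\big)\le2C_1(d+|\sigma|^2).$$
Also $|D\psi(\bar x,\bar t)|\le1$. Hence (3) bounds $B$ by a constant independent of $f$ and $(\bar x,\bar t)$. Any larger $B$ has the required property.

**Step 4: the curve.** Let $(x_0,t_0)\in K$ and $t_1<t_0$. The function $(|x-x_0|^2+\eta^2)^{1/2}+Bt$ attains its minimum on $K\cap\{t\ge t_1\}$. By Step 3, it does so at $t=t_1$. Letting $\eta\to0$, we find $(x_1,t_1)\in K$ with $|x_1-x_0|\le B(t_0-t_1)$.

Iterate with time step $1/j$, interpolate linearly in $\mathbb R^d$, and let $j\to\infty$. The Arzelà–Ascoli theorem and the closedness of $K$ give $\gamma$. ∎

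## 4. Sums of subsolutions

Fix $L$. Let $E_\theta(x,t,p)$ be jointly continuous. On $\{|p|\le L+1\}$, assume it is uniformly bounded and strictly convex in $p$. Consider
$$W_t+\max_\theta\{W\,E_\theta(x,t,DW/W)-\mathcal L_\theta W\}=0\quad\text{on }M\times\mathbb R.\tag{5}$$

**Proposition 9.** *Let $U_1,\dots,U_k$ be subsolutions and $U_0$ a supersolution of (5). Assume that all are positive and continuous, with $\log U_i$ being $L$-Lipschitz in $x$. Put $Z=\sum_{i\ge1}U_i-U_0$.*

*(a) $Z$ is a subsolution of (2) for some $C_0$.*

*(b) Suppose $Z\le0$ and $Z(\bar x,\bar t)=0$. In normal coordinates centered at $\bar x$, if $\sum_{i\ge1}U_i(0,\bar t)\,y_i=0$, then*
$$\sum_{i\ge1}\big[U_i(\varepsilon y_i,\bar t)-U_i(0,\bar t)\big]\le o(|\varepsilon|)\qquad(\varepsilon\to0).$$

*Proof.* Sums run over $i\ge1$, and we use normal coordinates at $\bar x$ in both parts. The test functions will have bounded gradients at points tending to $\bar x$. Their covariant and coordinate Hessians therefore differ by $o(1)$ there.

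**(a)** On the convex cone $\{w>0,\ |\zeta|\le Lw\}$, the function $J_\theta(w,\zeta)=wE_\theta(x,t,\zeta/w)$ is convex and homogeneous of degree one, hence subadditive. It is also Lipschitz there, uniformly in $(\theta,x,t)$, because $E_\theta$ is convex and bounded on $\{|p|\le L+1\}$.

Let $Z-\psi$ have a strict local maximum at $(\bar x,\bar t)$. Apply Lemma 5 with
$$\phi=\psi(x_0,t)+\sum\frac{|x_i-x_0|^2}{2\varepsilon}.$$
The maximum points tend to $(\bar x,\dots,\bar x,\bar t)$, and $|x_i-x_0|=O(\varepsilon)$. Along a subsequence, $\theta$ converges and $(x_i-x_0)/\varepsilon\to\zeta_i$. Put $\zeta_0=\sum\zeta_i-D\psi$. At $(\bar x,\bar t)$ we have $|\zeta_i|\le LU_i$ for $0\le i\le k$, and
$$\begin{aligned}\psi_t-\mathcal L_\theta\psi&\le J_\theta(U_0,\zeta_0)-\sum J_\theta(U_i,\zeta_i)\\&\le J_\theta(U_0,\zeta_0)-J_\theta(U_0+Z,\zeta_0+D\psi)\le C_0(|Z|+|D\psi|).\end{aligned}$$

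**(b)** Replacing $y_i$ by $-y_i$, it suffices to treat $\varepsilon>0$. Translate time and multiply all $U_i$ by one constant, so that $\bar t=0$ and $U_0(0,0)=1$. The numbers $\lambda_i=U_i(0,0)$ then sum to $1$. For vectors $p_i$, write
$$\bar p=\sum\lambda_ip_i,\qquad V=\sum\lambda_i|p_i-\bar p|^2,\qquad \Delta_\theta=\sum\lambda_iE_\theta(0,0,p_i)-E_\theta(0,0,\bar p).$$
If all $|p_i|\le L$, then $V\le L^2$ and $\Delta_\theta\ge0$.

Fix $\delta\in(0,1)$. By strict convexity and compactness, there is $\omega>0$ such that $\Delta_\theta\ge\omega$ for all $\theta$ whenever $|p_i|\le L$ and $V\ge\delta^2$. Choose $T>0$ with $L^2/(2\delta T)\le\omega$. Treating the cases $V\le\delta^2$ and $V\ge\delta^2$ separately, we get
$$\frac\delta T-\frac V{2\delta T}+\Delta_\theta>0\qquad\text{for all }\theta\text{ and all }|p_i|\le L.\tag{6}$$

Let $x_0,\dots,x_k$ range over a fixed closed coordinate ball, and let $-T\varepsilon\le t\le0$, with $T\varepsilon\le1$. Put
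$$z=\sum\lambda_ix_i,\qquad s^2=\sum\lambda_i|x_i-z|^2,\qquad\rho(t)=\delta\varepsilon+\frac{t+T\varepsilon}{\delta T},$$
$$\phi=\frac{|z-x_0|^2}{2\delta\varepsilon}+\frac{s^2}{2\rho(t)}+|x_0|^4+\frac\delta T(t+T\varepsilon),\qquad\Phi=\sum U_i(x_i,t)-U_0(x_0,t)-\phi .$$
Since $Z\le0$, there is $C_1$, independent of $\delta$ and $\varepsilon$, such that
$$\Phi\le C_1(|z-x_0|+s)-\phi.\tag{7}$$
Also $\Phi(0,\dots,0)=-\delta\varepsilon$. So for fixed $\delta$, any maximum point of $\Phi$ satisfies $|x_i-x_0|=O(\varepsilon)$ and $|x_0|^4=O(\varepsilon)$. In particular, it is interior in space for small $\varepsilon$.

We claim that for small $\varepsilon$ the maximum is attained only at $t=-T\varepsilon$. Otherwise, Lemma 5 applies along a sequence $\varepsilon\to0$. At the maximum point put
$$p_i=\frac{z-x_0}{\delta\varepsilon}+\frac{x_i-z}{\rho(t)}.$$
Direct differentiation gives
$$D_{x_i}\phi=\lambda_ip_i,\qquad -D_{x_0}\phi=\bar p+o(1),\qquad\phi_t=\frac\delta T-\frac V{2\delta T}.$$
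The quadratic part of $\phi$ has Hessian $O(1/\varepsilon)$ and is invariant under simultaneous translation of $x_0,\dots,x_k$. Since $\sigma_{\theta l}(x_i)-\sigma_{\theta l}(x_0)=O(\varepsilon)$, the right side in Lemma 5 tends to $0$.

Moreover, $U_i(x_i,t)\to\lambda_i$ and $U_0(x_0,t)\to1$. Hence the $p_i$ have subsequential limits of norm at most $L$, and the limit of the inequality in Lemma 5 contradicts (6). This proves the claim.

At $t=-T\varepsilon$ we have $\rho=\delta\varepsilon$, so (7) gives $\max\Phi\le C_1^2\delta\varepsilon$. Now evaluate $\Phi$ at $t=0$, $x_0=0$, $x_i=\varepsilon y_i$. There $z=0$ and $\rho\ge\varepsilon/\delta$, so
$$\sum U_i(\varepsilon y_i,0)-1\le\delta\varepsilon\Big(C_1^2+1+\tfrac12\sum\lambda_i|y_i|^2\Big)$$
for all small $\varepsilon$. Since $\delta$ is arbitrary, (b) follows. ∎

## 5. Proof of Theorem 1

By Lemma 7 and stability, it suffices to prove the first assertion. Let $u$ be an admissible solution on $M\times\mathbb R$, $L$-Lipschitz in $x$. Replacing $u$ by $Nu$ and $H_\theta$ by $NH_\theta(x,r/N,p/N)$, we may assume that $H_\theta+A_\theta$ is strictly convex on $\{|p|\le L+1\}$ for $|r|\le\sup|u|$.

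Let $\Omega=\sup u-\inf u$ and $v(x)=\sup_tu(x,t)$. The function $v$ is $L$-Lipschitz. It is the supremum of the time translates of $u$, hence a subsolution of (E). Also $0\le v-u\le\Omega$.

**Step 1: an extremal configuration.** Suppose $u$ depends on $t$. Then for sufficiently small $a,\kappa>0$,
$$\Lambda:=\sup_{x\in M,\ t,h\in\mathbb R}\frac{e^{u(x,t+h)-a|h|}+\kappa e^{v(x)}}{e^{u(x,t)}}>1+\kappa e^\Omega .$$
Along a maximizing sequence $(x_n,t_n,h_n)$, the $h_n$ are bounded. Pass to a subsequence and replace $u$ by a limit of $u(\cdot,t_n+\cdot)$, keeping $v$ unchanged. The new $u$ is a solution with the same bounds. It satisfies $0\le v-u\le\Omega$ and
$$e^{u(x,t+h)-a|h|}+\kappa e^{v(x)}\le\Lambda e^{u(x,t)}\quad\text{for all }x,t,h,\tag{8}$$
with equality at some $(x_0,0,h_0)$. Since $\Lambda>1+\kappa e^\Omega$, we have $h_0\ne0$.

**Step 2: freezing the unknown.** Put
$$E_\theta(x,t,p)=H_\theta(x,u(x,t),p)+A_\theta(x;p).$$
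Because $\mathcal L_\theta e^w=e^w(\mathcal L_\theta w+A_\theta(x;Dw))$, positive multiples of $e^u$ solve (5). If $w\ge u$ is a subsolution of (E), then monotonicity of $H_\theta$ shows that positive multiples of $e^w$ are subsolutions of (5). This applies to
$$U_1=\exp\big(\max\{u(x,t+h_0),u(x,t)\}-a|h_0|\big),\qquad U_2=\kappa e^v .$$

Let $Z=U_1+U_2-\Lambda e^u$. Where $u(x,t+h_0)\le u(x,t)$, we have $Z\le(1+\kappa e^\Omega-\Lambda)e^u<0$. Elsewhere, (8) gives $Z\le0$. So the set $K=\{Z=0\}$ contains $(x_0,0)$, and $U_1=e^{u(x,t+h_0)-a|h_0|}$ on $K$.

By Propositions 9(a) and 8, there is a Lipschitz curve $\gamma:(-\infty,0]\to M$ whose graph lies in $K$.

**Step 3: time increments on $K$.** Put $a'=a\operatorname{sgn}h_0$ and $\lambda=U_1/(\Lambda e^u)$. The function $\lambda$ is continuous, and on $K$ it satisfies $e^{-a|h_0|}/\Lambda\le\lambda<1$.

Let $(x,t)\in K$ and $|s-t|<|h_0|$. Apply (8) at time $s$ with $h=t+h_0-s$. By convexity of the exponential,
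$$e^{u(x,s)-u(x,t)}\ge\lambda e^{a'(s-t)}+1-\lambda\ge e^{\lambda a'(s-t)},\qquad\lambda=\lambda(x,t).$$
That is,
$$u(x,s)-u(x,t)\ge a'\lambda(x,t)(s-t).\tag{9}$$

Let $f(t)=u(\gamma(t),t)$ and $g(t)=v(\gamma(t))$. By (9), $f(s)-f(t)\ge-(a+L\operatorname{Lip}\gamma)|s-t|$ for nearby $s,t$. Exchanging $s$ and $t$ shows that $f$ is Lipschitz. Clearly $g$ is Lipschitz too.

**Step 4: space increments on $K$.** Fix $t<0$ at which $\gamma$, $f$ and $g$ are differentiable. Use normal coordinates at $\gamma(t)$, and let $y=\dot\gamma(t)$. Choose $c>0$ so that $U_3=ce^u$ equals $U_2$ at $(0,t)$.

Apply Proposition 9(b) to $U_1,U_2,U_3$ and $U_0=(\Lambda+c)e^u$, with $(y_1,y_2,y_3)=(0,-y,y)$. Expanding the exponentials, we obtain
$$u(\varepsilon y,t)-u(0,t)\le v(0)-v(-\varepsilon y)+o(|\varepsilon|)=\varepsilon g'(t)+o(|\varepsilon|).\tag{10}$$
The last equality uses $\gamma(t\pm\varepsilon)=\pm\varepsilon y+o(|\varepsilon|)$.

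**Step 5: the contradiction.** Apply (9) at the point $(\gamma(t+\varepsilon),t+\varepsilon)\in K$, with $s=t$, and combine it with (10):
$$\begin{aligned}f(t+\varepsilon)-f(t)&=\big[u(\gamma(t+\varepsilon),t+\varepsilon)-u(\gamma(t+\varepsilon),t)\big]+\big[u(\gamma(t+\varepsilon),t)-u(\gamma(t),t)\big]\\&\le\varepsilon a'\lambda(\gamma(t),t)+\varepsilon g'(t)+o(|\varepsilon|).\end{aligned}$$
This holds for both signs of $\varepsilon$. Therefore
$$(f-g)'(t)=a'\lambda(\gamma(t),t)\quad\text{for a.e. }t<0.$$
The right side has constant sign and is bounded away from $0$. But $f-g$ is Lipschitz and bounded on $(-\infty,0]$. This contradiction proves the theorem. ∎

## 6. Proof of Theorem 2

We combine a small change of time scale, familiar from the first-order theory [F, DS], with the tripling of variables used for semiconcavity estimates in [IL]. Let $L$ be the Lipschitz constant of $u$ in $x$, and let $\Omega=1+\sup u-\inf u$. The constants $C$ and $c_*>0$ below do not depend on the parameters $T$, $\kappa$, $B$.

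Let $\pi$ be the nearest-point projection onto $M$. Extend $G_\theta$ and $\sigma_{\theta l}$ to a compact tubular neighbourhood by composing with $\pi$. Fix $\rho_0>0$ so small that, whenever $x_1,x_2\in M$ and $|x_1-x_2|\le\rho_0$, every $x\in[x_1,x_2]$ lies in this neighbourhood and satisfies
$$|\Pi_{\pi(x)}(x_1-x_2)|\ge\tfrac12|x_1-x_2|.\tag{11}$$
We repeatedly use the following form of Taylor's formula. If $f$ is a real $C^2$ function, $\lambda_i\ge0$ and $\lambda_1+\lambda_2=1$, then for some $\omega\in[\omega_1,\omega_2]$,
$$\lambda_1f(\omega_1)+\lambda_2f(\omega_2)-f(\lambda_1\omega_1+\lambda_2\omega_2)=\tfrac12\lambda_1\lambda_2\,D^2f(\omega)(\omega_1-\omega_2,\omega_1-\omega_2).\tag{12}$$

**Step 1: an approximate stationary subsolution.** For large $T$, put
$$g(s)=4\Omega T^{-2}\operatorname{dist}(s,[T,2T])^2,\qquad v(x)=\max_{s\ge0}\{u(x,s)-g(s)\}.$$
Then $v$ is $L$-Lipschitz, and $u(\cdot,t)\le v\le\sup u$ for $t\in[T,2T]$. Any maximizing $s$ is within $T/2$ of $[T,2T]$, so $s>0$ and $|g'(s)|\le4\Omega/T$.

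If $v-\psi$ has a local maximum at $x$, then $u-g-\psi$ has one at $(x,s)$. Since $v(x)\le u(x,s)$, monotonicity gives
$$F[v]\le4\Omega/T.$$

**Step 2: the auxiliary function.** Let $0<\kappa\le\frac12$ and $\nu=\pm T^{-1/2}$. Put
$$\lambda_1=1-\kappa,\quad\lambda_2=\kappa,\quad\mu=\lambda_1\lambda_2,\quad\varepsilon=\mu\nu^2,\quad c_1=1+\lambda_2\nu,\quad c_2=1-\lambda_1\nu .$$
Then $\lambda_1c_1+\lambda_2c_2=1$ and $c_1-c_2=\nu$. The functions $u_1(x,t)=u(x,T+c_1(t-T))$ and $u_2(x,t)=v(x)$ satisfy
$$\partial_tu_1+c_1F[u_1]=0,\qquad\partial_tu_2+c_2F[u_2]\le C\nu^2.$$

For $x_0,x_1,x_2\in M$, write $y=x_1-x_2$, $z=\lambda_1x_1+\lambda_2x_2$ and $e=\pi(z)-\pi(x_0)$. Over $|y|\le\rho_0$ and $T\le t\le2T$, maximize
$$\Phi=\sum_{i=1}^2\lambda_iu_i(x_i,t)-u(x_0,t)-\phi-B\varepsilon(t-T),\qquad\phi=\frac{|e|^2}{2\varepsilon}+\frac{\mu|y|^4}{4\nu^2}.$$
We claim that $\max\Phi\le C_2\kappa$ for suitable constants $B,C_2$, independent of $T$ and $\kappa$.

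Consider a maximum point. By (12) applied to the components of $\pi$, we have $|z-\pi(z)|\le C\mu|y|^2$. Comparing with the point where $x_0$ is replaced by $\pi(z)$ gives $|e|\le2L\varepsilon$. Comparing with the point where $x_1$ and $x_2$ are both replaced by $\pi(z)$ gives $\mu|y|^4/\nu^2\le C\mu|y|$. So, with $Y=|y|/|\nu|$,
$$|e|\le2L\varepsilon,\qquad|y|^3\le C\nu^2,\qquad|z-x_0|\le C\varepsilon(1+Y^2).\tag{13}$$
In particular, $|y|<\rho_0$ for large $T$, and $|x_1-x_0|\le C\kappa$.

Let $r_0=u(x_0,t)$ and $d_i=u_i(x_i,t)-r_0$. Then $\Phi\le\lambda_1d_1+\lambda_2d_2$ and $d_2\le\Omega$. If $t=T$, then $d_1\le L|x_1-x_0|\le C\kappa$. So we can fix $C_2$, independently of $B$, such that $\max\Phi>C_2\kappa$ implies
$$t>T,\qquad d_1>0,\qquad\lambda_1d_1+\lambda_2d_2>0.$$
Assume these three inequalities hold. We show that $B$ is then bounded.

**Step 3: the dependence on $u$.** Put
$$\delta=\max\{-d_2,0\}/\lambda_1,\qquad r_1=r_0+\lambda_2\delta,\qquad r_2=r_0-\lambda_1\delta.$$
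The preceding inequalities give $r_i\le u_i(x_i,t)$. Since $v\ge u(\cdot,t)$, we have $d_2\ge-L|x_2-x_0|$. Hence $\delta$ is bounded, and $\delta\le C|\nu|(1+Y)$.

Define
$$P_0=D\pi(x_0)^Te/\varepsilon,\qquad\bar P=D\pi(z)^Te/\varepsilon,\qquad Q=|y|^2y/\nu^2,$$
$$P_1=\bar P+\lambda_2Q,\qquad P_2=\bar P-\lambda_1Q .$$
These vectors are bounded by (13). They satisfy $D_{x_i}\phi=\lambda_iP_i$ for $i=1,2$, and $-D_{x_0}\phi=P_0$. Apply Lemma 5 to $\lambda_1u_1$, $\lambda_2u_2$ and $u$, with $c_0=1$. Using monotonicity in $r$, we get
$$(B-C)\varepsilon+\sum_{i=1}^2\lambda_ic_iG_\theta(x_i,r_i,P_i)-G_\theta(x_0,r_0,P_0)\le\sum_lD^2\phi(\xi^l,\xi^l).\tag{14}$$

**Step 4: the Hamiltonian terms.** Apply (12) to $(c,x,r,P)\mapsto cG_\theta(x,r,P)$ at the points $\omega_i=(c_i,x_i,r_i,P_i)$. Their barycentre is $(1,z,r_0,\bar P)$. Their difference is $(\nu,y,\delta,Q)$, where $Q$ is parallel to $y$ and $|Q|=|\nu|Y^3$. By (B) and (11), the second derivative in (12) is at least
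$$c_*|Q|^2-C|Q||\nu|(1+Y)-C\nu^2(1+Y)^2 .$$
Also $|\bar P-P_0|\le C|z-x_0|$. Using (13) and decreasing $c_*$, we obtain
$$\sum_i\lambda_ic_iG_\theta(x_i,r_i,P_i)-G_\theta(x_0,r_0,P_0)\ge\varepsilon\big(c_*Y^6-C(1+Y^4)\big).\tag{15}$$

**Step 5: the diffusion terms.** Write $\xi^l=(\xi_0,\xi_1,\xi_2)$ and $\bar\xi=\lambda_1\xi_1+\lambda_2\xi_2$. Applying (12) to the components of $(c,x)\mapsto\sqrt c\,\sigma_{\theta l}(x)$ and using (13), we get
$$\Delta:=|z-x_0|+|\bar\xi-\xi_0|\le C\varepsilon(1+Y^2).$$
Also $|\xi_1-\xi_2|\le C|\nu|(1+Y)$.

The first and second derivatives of $e$ in the direction $\xi^l$ are
$$D\pi(z)\bar\xi-D\pi(x_0)\xi_0\qquad\text{and}\qquad D^2\pi(z)(\bar\xi,\bar\xi)-D^2\pi(x_0)(\xi_0,\xi_0).$$
Both are $O(\Delta)$. Therefore
$$D^2\phi(\xi^l,\xi^l)\le C\,\frac{\Delta^2+|e|\Delta}\varepsilon+3\mu Y^2|\xi_1-\xi_2|^2\le C\varepsilon(1+Y^4).\tag{16}$$

**Step 6: conclusion.** Combining (14)–(16) gives
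$$B\le\sup_{Y\ge0}\{C(1+Y^4)-c_*Y^6\}<\infty.$$
Choosing $B$ larger than this constant proves the claim of Step 2.

Now evaluate $\Phi$ at $x_0=x_1=x_2=x$ and $t=2T$. Since $v\ge u(\cdot,2T)$ and $\varepsilon T\le\kappa$,
$$u(x,2T\pm\kappa\sqrt T)-u(x,2T)\le2(C_2+B)\kappa\qquad(0<\kappa\le\tfrac12).$$
Thus $u(x,t+h)-u(x,t)\le C|h|t^{-1/2}$ for all large $t$ and all $|h|\le\sqrt t/3$. Exchanging the two times and subdividing $[t,t+h]$ gives (1).

By (1), every limit of $u(\cdot,t_n+\cdot)$ with $t_n\to\infty$ is independent of $t$. Lemma 7 then gives convergence. ∎

## 7. Proof of Theorem 3

**The example.** Choose $n$ with $(k+1)/(2n)<\alpha-\frac12$. Use coordinates $(x_0,\dots,x_n,z)$ on $\mathbb T^{n+2}=\mathbb R^{n+2}/\mathbb Z^{n+2}$. Let $b$ be a smooth vector field equal to $(1,z,z^2,\dots,z^n,0)$ for $0\le z\le\frac12$. For $q\in\{4,4^2,4^3,\dots\}$ and $0<z<1$, put
$$f^q=(qz-1,\ qx_1-x_0,\ \dots,\ qx_n-x_{n-1})\in\mathbb R\times\mathbb T^n .$$
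Let $\|f\|$ be the largest distance of a component of $f$ from $0$. Choose a smooth $W\ge0$ supported in $\{\|f\|<\frac14\}$, with $W(0)=0$ and $W=1$ on $\{\frac1{16}\le\|f\|\le\frac18\}$. Set
$$V=\sum_qq^{-k-1}\,W\circ f^q,\qquad H=\tfrac12|p|^2+b\cdot p-V,\qquad\varphi=1-\cos2\pi x_n .$$
The terms of $V$ have disjoint supports and $C^k$ norms $O(1/q)$, so $V\in C^k$. The solution with initial value $\varphi$ is given by the Lax–Oleinik formula
$$u(X,t)=\min_{\gamma(t)=X}\Big\{\varphi(\gamma(0))+\int_0^t\big(\tfrac12|\dot\gamma-b(\gamma)|^2+V(\gamma)\big)\,ds\Big\}.$$

Let $X_q=(0,\dots,0,1/q)$ and $\ell=q^n$. The orbit of $b$ through $X_q$ has period $\ell$ and lies in $\{f^q=0\}$, where $V=0$. Hence
$$u(X_q,\ell^2)=0.$$
The Lagrangian is nonnegative and vanishes along this orbit, so the critical value of $H$ is $0$. A stationary solution therefore exists, and $u$ is admissible by Corollary 4, which is proved independently in Section 8.

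**A lower bound half a period later.** We claim that
$$u(X_q,t)\ge q^{-k-1}/256\qquad\text{for }t=\ell^2+\ell/2.$$
Let $\gamma(t)=X_q$, and put $w=\dot\gamma-b(\gamma)$.

*Case 1: $\gamma$ does not stay in $\{\|f^q\|\le\frac18\}$.* Then it crosses $\{\frac1{16}\le\|f^q\|\le\frac18\}$ during some time interval, of length $\tau$. On that interval each component of $f^q(\gamma)$ has speed at most $1+2q|w|$.

If $\tau\ge1/32$, the potential contributes at least $q^{-k-1}/32$ to the action. Otherwise $\int|w|\ge1/(64q)$ on the interval, and Cauchy–Schwarz gives $\frac12\int|w|^2\ge q^{-2}/256$.

*Case 2: $\gamma$ stays in $\{\|f^q\|\le\frac18\}$.* Let $\Delta_j$ be the total increment of a real lift of $x_j$ along $\gamma$. Since $f^q(X_q)=0$, we have $|q\Delta_j-\Delta_{j-1}|\le\frac18$. Hence $|\Delta_n-\Delta_0/\ell|\le\frac1{24}$.

If the action is at most $1/256$, then $|\Delta_0-t|\le(t/128)^{1/2}\le\ell/8$. It follows that $|\Delta_n-\ell-\frac12|\le\frac16$, and so $\varphi(\gamma(0))\ge1$.

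This proves the claim. With $t_q=\ell^2$ and $h_q=\ell/2$, we conclude that
$$\frac{u(X_q,t_q+h_q)-u(X_q,t_q)}{h_q}\ge\frac1{128}\,t_q^{-\frac12-\frac{k+1}{2n}} .$$
Letting $q\to\infty$ proves the theorem. ∎

## 8. Proof of Corollary 4

**Truncated problems.** First let $\varphi\in C^2(M)$, and put $C_0=\max|F[\varphi]|$. Truncate $H_\theta$ as in Lemma 6, at a level $j\ge\max|D\varphi|$. The functions $\varphi\pm C_0t$ are a supersolution and a subsolution. Perron's method and Lemma 6 give a continuous solution $u^j$ with $|u^j-\varphi|\le C_0t$. Comparison with time translates shows that $u^j$ is $C_0$-Lipschitz in $t$.

**Gradient bound.** We use a weighted doubling argument of weak Bernstein type; compare [AT]. Suppose $|u^j|\le R$ on $M\times[0,T]$. We show that $u^j$ is $L$-Lipschitz in $x$ there whenever $j\ge L$, where $L$ depends only on $R$, $\varphi$ and the equation.

Take $L\ge\operatorname{Lip}\varphi$ large, and suppose $u^j(x_1,t)-u^j(x_0,t)-L|x_1-x_0|$ has a positive maximum. Then $t>0$ and $0<\rho:=|x_1-x_0|\le2R/L$. For $P=L(x_1-x_0)/\rho$ we have $L/2\le|\Pi_{x_i}P|\le L$, so the truncation is inactive.

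For any constant $c_1>1$, the time Lipschitz bound gives $u^j_t+c_1F[u^j]\le(c_1-1)C_0$ for the truncated operator. With $r=u^j(x_0,t)$, Lemma 5 and monotonicity yield, for some $\theta$,
$$(c_1-1)\big(G_\theta(x_1,r,P)-C_0\big)\le G_\theta(x_0,r,P)-G_\theta(x_1,r,P)+\frac L\rho\sum_l\big|\sqrt{c_1}\,\sigma_{\theta l}(x_1)-\sigma_{\theta l}(x_0)\big|^2 .$$

Under (G1), let $c_1\to\infty$. This gives $\min_\theta H_\theta(x_1,r,\Pi_{x_1}P)\le C_0$, which is false for large $L$.

Under (G2), take $c_1=1+\beta\rho$ and divide by $\rho$. With $C$ independent of $\beta$ and $L$, we get
$$\beta\,(C^{-1}L^s-CL)\le CL^s+C(1+\beta)^2L .$$
This is false if we first fix $\beta>2C^2$ and then take $L$ large. The gradient bound follows.

**Smooth data.** For large $j$, the function $u^j$ therefore solves (E) up to time $T$. By Lemma 6, these solutions fit together into a global solution $u$. Comparing $u$ with the stationary subsolution and supersolution shows that $u$ is bounded. The gradient bound then holds with $R$ independent of $T$. So $u$ is admissible, and it converges by Theorem 1 or Theorem 2.

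**Continuous data.** For $\varphi\in C(M)$, choose $\varphi_n\in C^2(M)$ converging uniformly to $\varphi$. By Lemma 6, the corresponding solutions $u_n$ converge uniformly on $M\times[0,\infty)$ to a solution $u$ with initial value $\varphi$. By the same lemma, every continuous solution with initial value $\varphi$ lies within $\|\varphi-\varphi_n\|_\infty$ of $u_n$. This proves uniqueness.

Each $u_n$ converges uniformly as $t\to\infty$, hence so does $u$. By stability, the limit solves $F=0$. ∎
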